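\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\NN}{\mathcal N}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Continuation of dynamical determinants]{Continuation across the slits for dynamical determinants of analytic surface diffeomorphisms with dominated splitting}
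\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baladi, Pujals and Sambarino extended the dynamical determinant of a real-analytic surface diffeomorphism with dominated splitting to a plane with finitely many slits. They asked whether it continues across the slits, and conjectured that their endpoints are nonpolar singularities. We prove that the determinant continues holomorphically along every path which avoids the origin and an explicit discrete set. We also compute it in closed form for a family of diffeomorphisms of the torus. Some of these show that our set cannot be reduced, and others disprove the conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a compact surface with a real-analytic Riemannian metric, and $f$ is a real-analytic diffeomorphism of $M$ whose nonwandering set $\Omega$ carries a dominated splitting. Thus $T_\Omega M=E\oplus F$ for two invariant line bundles such that $\|Df^n|_{E(x)}\|/\|Df^n|_{F(x)}\|$ decays exponentially, uniformly in $x$. With $\Fix^*f^n$ the set of hyperbolic fixed points of $f^n$, the dynamical determinant is
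\begin{equation}\label{det}
d_f(z)=\exp\Bigl(-\sum_{n\ge1}\frac{z^n}{n}\sum_{x\in\Fix^*f^n}\frac1{|\det(Df^n(x)-\Id)|}\Bigr).
\end{equation}

Its singularities come from the finite set $\NN$ of nonhyperbolic periodic points which are limits of nonperiodic points of $\Omega$. Let $p\in\NN$ have minimal period $P$. Exactly one of its multipliers is $\pm1$. Put $Q=P$ if it is $1$, and $Q=2P$ if it is $-1$. For some real $\lambda$ with $0<|\lambda|<1$, the eigenvalues of $Df^Q(p)$ on $(E,F)$ are either $(\lambda,1)$ or $(1,1/\lambda)$. We call $p$ \emph{$F$-neutral} in the first case and \emph{$E$-neutral} in the second. Set $S=\bigcup_{p\in\NN}S(p)$, where
\begin{equation}\label{S}
S(p)=\begin{cases}
\{z: z^Q\lambda^k=1\text{ for some integer }k\ge0\}&\text{if $p$ is $F$-neutral},\\
\{z: z^Q|\lambda|\lambda^k=1\text{ for some integer }k\ge0\}&\text{if $p$ is $E$-neutral}.
\end{cases}
\end{equation}

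Baladi, Pujals and Sambarino \cite[Theorem A]{BPS} proved that $d_f$ is holomorphic and zero-free in the unit disc, and extends holomorphically to the complement of the slits $\{tz:t\ge1\}$, $z\in S$. They left open whether the slits can be crossed, and conjectured that their endpoints are nonpolar singularities. Our main result answers the question on all sheets at once.

\begin{thmA}
The determinant $d_f$ continues holomorphically along every path in $\C\setminus(S\cup\{0\})$ which starts near $0$. Equivalently, it extends to a holomorphic function on the universal cover of $\C\setminus(S\cup\{0\})$.
\end{thmA}

There is no restriction on the periods, signs or multiplicities of the points of $\NN$. One consequence is that the zeros of $d_f$ in the slit plane have no finite accumulation point outside $S$.

To see that Theorem A is optimal, and to decide the conjecture, we compute some determinants exactly. Write $\Li_2(z)=\sum_{n\ge1}z^n/n^2$.

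\begin{thmB}
Let $a>-3$, and let $\lambda>0$ be small enough. There is a real-analytic diffeomorphism $h$ of the two-torus with dominated splitting, for which $\NN$ is a single fixed point with multipliers $\lambda$ and $1$, such that
\begin{align*}
d_h(z)&=\frac{\mathcal E_+(z)}{1-z}\prod_{k\ge0}(1-\lambda^kz)^{\frac32-ka}\,e^{\rho\Li_2(\lambda^kz)},\\
d_{h^{-1}}(z)&=\mathcal E_-(z)\prod_{k\ge1}(1-\lambda^kz)^{-\frac32-ka}\,e^{\rho\Li_2(\lambda^kz)},
\end{align*}
with $\mathcal E_\pm$ entire and $\rho$ real. One can choose $h$ with $\rho=0$, and one can choose it with $\rho\ne0$.
\end{thmB}

Theorem B has the following consequences.
\begin{enumerate}
\item \emph{No point can be removed from $S\cup\{0\}$ in Theorem A.} Take $f=h^{\pm1}$ with $\rho\ne0$. Then $d_f'/d_f$ has a logarithmic singularity at every point of $S$. One turn around the first of them multiplies $d_f$ by a constant times $z^{\pm2\pi i\rho}$, so the new branch is ramified at $0$. The other cases of \eqref{S} are treated in Remark \ref{signs}.
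\item \emph{The conjecture on the endpoints is false.} Take $f=h^{-1}$ with $\rho=0$ and $a=-3/2$. The only slit is $[\lambda^{-1},\infty)$, but $d_f$ is holomorphic in the disc $|z|<\lambda^{-2}$.
\item On a disconnected surface, $d_f$ can even be entire while $\NN\neq\emptyset$. Take two copies of $h$ with $a=\rho=0$.
\end{enumerate}

The closest earlier results, apart from \cite{BPS}, are due to Rugh. He showed that $d_f$ is entire in the hyperbolic case \cite{Ru1,Ru2}, and we use his cross maps, his Cauchy kernels and his idea of comparing two Markov partitions. For interval maps with a neutral fixed point, assuming analyticity only in a sector there, he crossed the slit onto two spirals lying outside the unit disc \cite[Corollary 1.2]{Ru3}.

Section 2 contains the main step of our proof. We sum over all long passages near a neutral point by solving an operator-valued Volterra equation in the Laplace variable. Equations of this kind were used by Dudko and Sauzin \cite{DS} to prove \'Ecalle's theorem that one-dimensional Fatou coordinates are resurgent, and deforming the contour by a flow is a familiar device in that theory. Here the poles of the equation move rigidly with $\log z$, so the contour can avoid them unless one hits its endpoint. This happens exactly on $S$. Section 3 builds a complex model for a first return map, and Section 4 deduces Theorem A.

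Theorem B is proved in Section 5. The maps $h$ are two-dimensional Blaschke products, of the kind studied in \cite{PSh}. Slipantschuk, Bandtlow and Just \cite{SBJ} computed the determinant for Anosov maps of this kind. We treat a degenerate case by the holomorphic Lefschetz formula.

We do not decide whether all points of $S$ are singular for a generic $f$ with given neutral points, and we do not address Conjecture B of \cite{BPS} on SRB measures.

\section{Long passages near a neutral fixed point}

We carry along a parameter $s\in\C$, which will serve to exclude poles in Section 4.B. All estimates are locally uniform in $s$. If $S_0\subset\C^*$ is closed and discrete in $\C$, let $\mathcal X(S_0)$ be the universal cover of $\C^*\setminus S_0$. A Banach-valued power series in $z$, with coefficients entire in $s$, is \emph{$S_0$-continuable} if it converges for small $z$ and its sum extends holomorphically to $\mathcal X(S_0)\times\C$. By the monodromy theorem, it suffices to continue it along each smooth path.

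\subsection{Cross maps}

Let $D$ be the closed unit disc. Consider a map, holomorphic near $D\times\{0\}$, of the form
\begin{equation}\label{nf}
G(x,y)=\bigl(\lambda x+O(y),\ y+y^{\nu+1}/\nu+O(y^{\nu+2})\bigr),\qquad 0<|\lambda|<1,\quad\nu\ge1.
\end{equation}
Let $q$ be a weight, holomorphic on a fixed neighbourhood of $D\times\{0\}$ and entire in $s$. We assume that its value $q(0)$ at the origin is nonzero and independent of $s$.

We solve $G(x,y)=(x',y')$ for $(x',y)$ in terms of $(x,y')$. In the variable $w$ given by $y=w^{-1/\nu}$ (principal branch), this reads
\[
x'=X(x,y'),\qquad w=w'+1+b(x,y').
\]
Here $X$ and $b$ are holomorphic near $D\times\{0\}$, with $X(x,0)=\lambda x$ and $b(x,0)=0$. Fix $\theta\in(|\lambda|,1)$. Take $\epsilon_0$ so small that on $D\times\{|y'|\le\epsilon_0\}$ all these functions are defined and
\[
|X|\le\theta,\qquad|\partial_xX|\le\theta,\qquad|b|\le1/2,\qquad|\partial_xb|\le(1-\theta)/4.
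\]
Put $\Pi=\{\re w>\epsilon_0^{-\nu}\}$.

\begin{lemma}[Iterated cross maps]\label{cross}
For $n\ge0$ and $(x,w)\in D\times\Pi$, there is a unique orbit $(x_j,w_j)_{0\le j\le n}$ of $G$ in $D\times\Pi$ with $x_0=x$ and $w_n=w$. It is continuous in $(x,w)$, and holomorphic in the interior. The functions $X_n(x,w)=x_n$ and $W_n(x,w)=w_0$ satisfy $|W_n-w-n|\le n/2$, and $X_n$ converges uniformly to a holomorphic function $\chi(w)$.
\end{lemma}

\begin{proof}
Let $\chi_0:\Pi\to D$ be holomorphic and $w'\in\Pi$. By Rouch\'e's theorem on $|w-w'-1|=3/4$, the equation $w=w'+1+b(\chi_0(w),y')$ has exactly one solution in $\Pi$. The graph transform $\chi_1(w')=X(\chi_0(w),y')$ is again a holomorphic map $\Pi\to D$. Iterating it from the constant $x$ gives all claims except convergence.

Let $\tilde\chi_0,\tilde w,\tilde\chi_1$ correspond to a second function. Cauchy's estimate gives $|\tilde\chi_0'|\le2$ on the segment $[w,\tilde w]$. So $\Delta=|\chi_0(w)-\tilde\chi_0(\tilde w)|$ satisfies $\Delta\le\|\chi_0-\tilde\chi_0\|_\infty+(1-\theta)\Delta/2$. As $|\chi_1(w')-\tilde\chi_1(w')|\le\theta\Delta$, the graph transform contracts by $2\theta/(1+\theta)<1$.
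\end{proof}

Put $Y_n=W_n^{-1/\nu}$, $q^{(n)}=\prod_{j<n}q(x_j,y_j)$ and $J_n=q^{(n)}\partial_wW_n$. Let $\mathcal A$ be the disc algebra on $D$. For $N\ge1$, let $C_N(w)$ be the circle $|\tilde w-w-N|=3N/4$. For $\tilde w\in C_N(w)$ and $\varphi$ holomorphic near $X_N(D,w)$, define
\[
\LL_N(w,\tilde w)\varphi=\frac{J_N(\cdot,w)\,\varphi(X_N(\cdot,w))}{\tilde w-W_N(\cdot,w)}\in\mathcal A.
\]

\begin{lemma}[Composition]\label{comp}
If $\psi$ is holomorphic on a right half-plane containing $C_N(w)$, then for $n\ge0$
\[
\bigl[\psi(W_{n+N})J_{n+N}\varphi(X_{n+N})\bigr](x,w)
=\oint_{C_N(w)}\bigl[\psi(W_n)J_n\cdot(\LL_N(w,\tilde w)\varphi)(X_n)\bigr](x,\tilde w)\frac{d\tilde w}{2\pi i}.
\]
\end{lemma}

\begin{proof}
The denominator $\tilde w-W_N(X_n(x,\tilde w),w)$ has exactly one zero $w_*$ inside the circle. It is the coordinate at time $n$ of the orbit of length $n+N$, so $W_{n+N}(x,w)=W_n(x,w_*)$. Implicit differentiation gives $\partial_ww_*=\partial_wW_N/(1-\partial_xW_N\,\partial_{\tilde w}X_n)$. By the chain rule, the residue is the left-hand side.
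\end{proof}

\subsection{Continuation of the sum over passages}

\begin{prop}[Local continuation]\label{local}
Let $\mathcal T\subset\operatorname{int}D\times\Pi$ be compact. Let $H(s,x,w,\xi,\eta)$ be continuous on $\C\times\mathcal T\times\{|\xi|,|\eta|\le\epsilon\}$ and holomorphic in $(s,\xi,\eta)$. For large $N$, the $C(\mathcal T)$-valued series
\begin{equation}\label{sum}
\sum_{n\ge N}z^n\,H\bigl(s,x,w,X_n-\chi(w),Y_n\bigr)\,q^{(n)}\,\partial_wY_n
\end{equation}
is $S_0$-continuable, where $S_0=\{q(0)^{-1}\lambda^{-k}:k\ge0\}$. The same holds if $H$ also depends continuously on a parameter in a compact space.
\end{prop}

\begin{proof}
\emph{Step 1: reduction.} For $|\eta|=\epsilon$, let $\psi(w)=(\eta-y)^{-1}\,dy/dw$. This is the Laplace transform of
\[
\hat\psi(t)=-\frac1\nu\sum_{j\ge1}\frac{\eta^{-j}\,t^{j/\nu}}{\Gamma(1+j/\nu)}.
\]
Fix $c>\max(\epsilon^{-\nu},\epsilon_0^{-\nu})$ and $R=c+1$. For $\re w\ge R$, define
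\[
\Psi_n(w)=\psi(W_n(x,w))\,J_n(x,w)\,\delta_{X_n(x,w)}\in\mathcal A^*.
\]
Take $N\ge4R$ so large that $|X_n-\chi|$ and $|Y_n|$ are at most $\epsilon/2$ for $n\ge N$. Put $\varphi_{\xi,w}(x')=(\xi+\chi(w)-x')^{-1}$. By Cauchy's formula and Lemma \ref{comp}, the series \eqref{sum} equals
\[
\frac{z^N}{(2\pi i)^3}\oint_{|\xi|=\epsilon}\oint_{|\eta|=\epsilon}\oint_{C_N(w)}
H\cdot\Bigl\langle\sum_{n\ge0}z^n\Psi_n(\tilde w),\ \LL_N(w,\tilde w)\varphi_{\xi,w}\Bigr\rangle\,d\tilde w\,d\eta\,d\xi.
\]
So it suffices to continue $\sum z^n\Psi_n(w)$, as a continuous function of $(x,\eta,w)$ on compact subsets of $\{|x|<1,\ |\eta|=\epsilon,\ \re w\ge R\}$.

\emph{Step 2: the Volterra equation.} For $t\in\C$, a residue computation gives
\[
\oint_{C_1(w)}e^{-t\tilde w}\LL_1(w,\tilde w)\frac{d\tilde w}{2\pi i}=e^{-t(w+1)}A(t,y),\qquad
A(t,y)\varphi=e^{-tb(\cdot,y)}J_1\,\varphi(X(\cdot,y)).
\]
Since $\partial_wW_1=1-y^{\nu+1}\partial_yb/\nu$, the operator $A(t,y)$ on $\mathcal A$ is holomorphic in $y$ on the whole disc $|y|\le\epsilon_0$. Hence
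\[
A(t,y)=A_0+\sum_{j\ge1}A_j(t)y^j,\qquad\|A_j(t)\|\le C\epsilon_0^{-j}e^{|t|/2},
\]
with $A_j$ entire. The operator $A_0\varphi(x)=q(x,0)\varphi(\lambda x)$ is compact. The first nonzero Taylor coefficient of an eigenfunction shows that its nonzero spectrum lies in $\{q(0)\lambda^k:k\ge0\}$. Put
\[
K(\zeta,t)=e^{-t}\sum_{j\ge1}\frac{\zeta^{j/\nu-1}}{\Gamma(j/\nu)}A_j(t)^*.
\]
The growth of the Mittag-Leffler function gives, for every determination of $\arg\zeta$,
\begin{equation}\label{bounds}
|\hat\psi(\zeta)|\le Ce^{c|\zeta|},\qquad\|K(\zeta,t)\|\le C|\zeta|^{1/\nu-1}e^{c|\zeta|}e^{|t|/2-\re t}.
\end{equation}
These bounds hold also for the series of absolute values.

Let $\mathcal B=L^1((0,\infty),e^{-Rt}dt;\mathcal A^*)$. Recall that $y^j$ is the Laplace transform of $t^{j/\nu-1}/\Gamma(j/\nu)$. Lemma \ref{comp} with $N=1$ and Fubini's theorem show by induction that $\Psi_n(w)=\int_0^\infty e^{-wt}v_n(t)\,dt$, where $v_0=\hat\psi\,\delta_x$ and
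\begin{equation}\label{rec}
v_{n+1}(t)=e^{-t}A_0^*v_n(t)+\int_0^tK(t-t',t')v_n(t')\,dt'.
\end{equation}
The right-hand side is a bounded operator on $\mathcal B$. So $\sum z^nv_n$ converges for small $z$.

\emph{Step 3: solving on a contour.} Fix a compact interval $I\subset(0,\infty)$. Consider the complex affine Banach space of $C^1$ maps $\gamma:[0,\infty)\to\C$ with $\gamma(t)=t$ outside $I$. Call $(z,\gamma)$ \emph{admissible} if $z\ne0$ and $\gamma$ is an embedding which avoids
\[
\mathcal Z(z)=\{\zeta:e^\zeta=zq(0)\lambda^k\text{ for some }k\ge0\}.
\]
This set is closed, discrete and contained in a left half-plane, so admissibility is an open condition.

For an embedding, the quotient $(\gamma(t)-\gamma(t'))/(t-t')$ extends to a continuous function on $\{0\le t'\le t\}$, bounded away from $0$ and $\infty$. It has a unique continuous logarithm vanishing at $(0,0)$. This defines the fractional powers of $\gamma(t)-\gamma(t')$, and those of $\gamma(t)$, holomorphically in $\gamma$.

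For admissible $(z,\gamma)$, consider the equation in $\mathcal B$
\begin{equation}\label{volt}
v(t)=(1-ze^{-\gamma(t)}A_0^*)^{-1}\Bigl(\hat\psi(\gamma(t))\delta_x+z\int_0^tK\bigl(\gamma(t)-\gamma(t'),\gamma(t')\bigr)v(t')\gamma'(t')\,dt'\Bigr).
\end{equation}
The resolvent is bounded in $t$, and $|\gamma(t)-\gamma(t')|\le t-t'+C$. By \eqref{bounds}, the kernel of the integral operator in \eqref{volt} has norm at most
\[
C(t-t')^{1/\nu-1}e^{c(t-t')}e^{-t'/2},
\]
locally uniformly in $(z,\gamma)$. Give $\mathcal B$ the equivalent norm with weight $e^{-Rt-\ell\min(t,2\ell)}$. Treating $t'\ge\ell$ and $t'\le\ell$ separately, we bound the norm of the operator by
\[
Ce^{-\ell/2}+C\int_0^\infty u^{1/\nu-1}e^{-u-\ell\min(u,\ell)}\,du.
\]
This is less than $1/2$ for large $\ell$. So \eqref{volt} has a unique solution, given by a Neumann series, and
\[
U(z,\gamma)=\int_0^\infty e^{-w\gamma(t)}v(t)\gamma'(t)\,dt
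\]
is holomorphic in $(z,\gamma,s)$. For $\gamma=\mathrm{id}$ and small $z$ it equals $\sum z^n\Psi_n(w)$, by \eqref{rec}.

\emph{Step 4: $U$ is locally independent of $\gamma$.} Reparametrising $\gamma$ reparametrises $v$ and leaves $U$ unchanged. Suppose that $\gamma$ is $C^2$, and let $u$ be a real $C^1$ function supported in $I$. Differentiating $U(z,\gamma\circ(\mathrm{id}+\tau u))$ at $\tau=0$ shows that $\partial_\gamma U$ vanishes on $u\gamma'$. These vectors span the tangent space over $\C$, and $\partial_\gamma U$ is $\C$-linear. So $\partial_\gamma U=0$ at $C^2$ contours, and by density at all admissible pairs.

\emph{Step 5: moving the contour.} Let $z(\tau)$, $0\le\tau\le1$, be a smooth path in $\C^*\setminus S_0$ with $z(0)$ small. The set $\mathcal Z(z(\tau))$ moves by translation, with velocity $z'(\tau)/z(\tau)$. The union of these sets is closed, lies in a left half-plane, and does not contain $0$. Choose a smooth function $\vartheta:\C\to[0,1]$ equal to $1$ on this union, and equal to $0$ near the origin and on a right half-plane.

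The flow $\phi_\tau$ of the vector field $\vartheta(\zeta)z'(\tau)/z(\tau)$ carries $\mathcal Z(z(0))$ onto $\mathcal Z(z(\tau))$. Put $\gamma_\tau=\phi_\tau|_{[0,\infty)}$. For a suitable $I$, the pairs $(z(\tau),\gamma_\tau)$ are admissible and depend continuously on $\tau$. By Step 4, the germs of $U(\cdot,\gamma_\tau)$ at $z(\tau)$ form an analytic continuation along the path.
\end{proof}

\section{Reduction to a first return map}

\subsection{What we use from the real dynamics}

The following facts are taken from \cite{BPS}, which builds on \cite{PS1,PS2}. Numbering refers to the arXiv version.

\begin{enumerate}
\item[(F1)] \cite[\S4]{BPS}. There are finitely many disjoint \emph{basic sets}, each infinite, compact, invariant and transitive. Their nonhyperbolic periodic points are the points of $\NN$, and their other periodic points are saddles. Only finitely many hyperbolic periodic points lie outside them.
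\item[(F2)] \cite[\S4, \S5.A and Sublemma 5.1]{BPS}. Each basic set $\Lambda$ has two codings $\pi_i:\Sigma_i\to\Lambda$, $i=1,2$. These are finite-to-one continuous surjections from subshifts of finite type, with $\pi_i\sigma=f\pi_i$. All codes of $p\in\NN$ are fixed by $\sigma^{Q(p)}$. The sets $\mathcal P_i$ of hyperbolic periodic points with more than one $\pi_i$-code are finite, and $\mathcal P_1\cap\mathcal P_2=\emptyset$.
\item[(F3)] \cite[Proposition A.2]{BPS}. Every compact invariant subset of $\Lambda\setminus\NN$ is hyperbolic, with stable bundle $E$ and unstable bundle $F$.
\item[(F4)] \cite[Lemma A.3]{BPS}. Let $x_0\in\Lambda\setminus\{p\}$ lie on the local unstable manifold of a periodic point $p\in\Lambda$. There are a neighbourhood $V$ of $x_0$ in $\Lambda$ and $k_0$ such that $\|Df^{-k}|_{F(x)}\|<1/2$ for $x\in V$ and $k>k_0$, in a fixed norm equivalent to the Riemannian one. The symmetric statement holds for $E$.
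\end{enumerate}

The codings in (F2) come from Markov partitions. The statement on $\sigma^Q$ holds because these partitions cut a neighbourhood of $p$ only along its strong invariant manifold, whose sides are preserved by $f^Q$.

Until Section 4.B we fix a basic set $\Lambda$, one of its two codings $\pi:\Sigma\to\Lambda$, and a real-analytic function $g$ on $M$ vanishing on $\NN$. Write $g_n=\sum_{0\le j<n}g\circ f^j$.

\subsection{Hyperbolicity of the return map}

For $p\in\NN\cap\Lambda$, let $G=f^Q$ if $p$ is $F$-neutral, and $G=f^{-Q}$ if $p$ is $E$-neutral. The fixed point $p$ of $G$ is isolated. Otherwise it would lie on a normally attracting analytic curve of fixed points, and all nonwandering points near $p$ would be periodic.

Hakim's normal form (\cite{H}, see \cite[(4.3)]{BPS}), followed by a linearisation in $x$ and a rescaling, gives real-analytic coordinates at $p$ in which $G$ has the form \eqref{nf}, up to the sign of $y^{\nu+1}$. A side of $\{y=0\}$ on which $|y|$ decreases consists of wandering points. So a point of $\Lambda$ near $p$ has $y=0$ or lies on a repelling side. When working on such a side we may call it $\{y>0\}$, and then \eqref{nf} holds exactly. We use the weight
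\begin{equation}\label{weight}
q=e^{sg_Q}\quad(\text{$F$-neutral case}),\qquad q=\sgn(\lambda)\det DG\cdot e^{sg_Q\circ G}\quad(\text{$E$-neutral case}).
\end{equation}
Then $q(0)$ is $1$ or $|\lambda|$ respectively, so $S(p)=\{z:z^Q\in S_0\}$.

Consider a segment $(x_j,y_j)_{0\le j\le n}$ of a $G$-orbit in $\Lambda$, close to $p$ and with $y_j>0$. The $y_j$ increase. The neutral bundle is transverse to the $x$-axis, so along it
\[
\frac{dy_{j+1}}{dy_j}=1+\frac{\nu+1}{\nu}y_j^\nu+O(y_j^{\nu+1})\ge\frac{y_{j+1}}{y_j}.
\]
Therefore, along the segment,
\begin{equation}\label{real}
\|DG^n|_{\rm strong}\|\le C\theta^n,\qquad\|DG^{-n}|_{\rm neutral}\|\le Cy_0/y_n,\qquad|x_n|\le\theta^n+Cy_n.
\end{equation}
The first and third bounds also hold if $y_j\equiv0$.

Fix a large $L_0$. Let $Z\subset\Sigma$ consist of the sequences whose word $\omega_{-L_0}\dots\omega_{L_0}$ differs from that of every element of $\pi^{-1}\NN$. It is open and closed, and $\pi Z\cap\NN=\emptyset$. An orbit segment outside $Z$ follows a single orbit of $\pi^{-1}\NN$, and its image stays close to the corresponding orbit of $\NN$. All other periodic orbits meet $Z$. A \emph{return} is a point $\omega\in Z$ with finite first return time $r=r(\omega)$, and we put $T\omega=\sigma^r\omega$.

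For a long return, write $r=1+nQ+m$ with $1\le m\le Q$. The points $f^{1+jQ}\pi\omega$, $0\le j\le n$, form a segment as above near some $p$, read backwards if $p$ is $E$-neutral. Its endpoints are bounded away from $p$. So \eqref{real} bounds $y_n$ from below, and the \emph{base point} $(x_0,y_n^{-\nu})$ lies in a fixed compact subset of $\operatorname{int}D\times\Pi$. By Lemma \ref{cross}, $y_0\to0$ as $r\to\infty$. We obtain:
\begin{enumerate}
\item[(R)] Along any part of a return, forward derivatives on $E$ and backward derivatives on $F$ are bounded by a constant $C_0\ge1$. Over a whole return they tend to $0$ as $r\to\infty$.
\end{enumerate}

\begin{lemma}[Adapted frames]\label{frames}
There are $\theta_1<1$ and continuous nonvanishing sections $e^E,e^F$ of $\pi^*E,\pi^*F$ over $Z$ such that, for every return,
\[
Df^re^E(\omega)=\alpha\,e^E(T\omega),\qquad Df^{-r}e^F(T\omega)=\beta\,e^F(\omega),\qquad|\alpha|,|\beta|\le\theta_1.
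\]
\end{lemma}

\begin{proof}
We treat $F$, the other case being symmetric. We first claim that $\inf_n\|Df^{-n}|_{F(x)}\|=0$ for $x\in\Lambda\setminus\NN$. If the backward orbit of $x$ does not accumulate on $\NN$, this follows from (F3). If it converges to an orbit in $\NN$, it follows from \eqref{real}. In the remaining case it makes longer and longer visits to a small neighbourhood of an orbit in $\NN$. The entry points accumulate at a point $x_0\notin\NN$ whose backward orbit stays in the closure of that neighbourhood. By the local description above, $x_0$ lies on the local unstable manifold. The backward orbit of $x$ enters the set $V$ of (F4) infinitely often, which proves the claim.

By compactness there is $n_0$ such that each $x\in\pi Z$ has $\|Df^{-n}|_{F(x)}\|\le1/(2C_0)$ for some $n\le n_0$. Completing the return in progress costs a factor at most $C_0$. Let $b_k(\omega)$ be the norm of the derivative on $F$ over $k$ backward returns, and set $b_k(\omega)=0$ if $T^{-k}\omega$ is undefined. We have shown that $b_k$ decays exponentially, uniformly on $Z$. Each $b_k$ is continuous, by (R).

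The function $b=\sum_{k\ge0}b_k$ is thus continuous, and $b(T\omega)=1+b_1(T\omega)b(\omega)$. As $Z$ is totally disconnected, $\pi^*F$ has a continuous section of length $1/b$. For this section $|\beta|=1-1/b(T\omega)$.
\end{proof}

\subsection{The complex model}

For $\omega\in Z$ we use the chart $\kappa_\omega(u,v)=\exp_{\pi\omega}(ue^E+ve^F)$, extended to a fixed bidisc with values in a complexification of $M$. For a long return, the complex graph of $f^r$ near $(\pi\omega,\pi T\omega)$ is parametrised near the base point by
\begin{equation}\label{theta}
\Theta_n(x,w)=\begin{cases}
\bigl(f^{-1}(x,Y_n),\ f^m(X_n,y)\bigr)&\text{($F$-neutral case)},\\
\bigl(f^{-1}(X_n,y),\ f^m(x,Y_n)\bigr)&\text{($E$-neutral case)},
\end{cases}
\end{equation}
where $y=w^{-1/\nu}$. By Lemma \ref{cross}, $\Theta_n$ converges to the immersion $\Theta_\infty$ obtained on replacing $(X_n,Y_n)$ by $(\chi(w),0)$.

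For large $L>L_0$ we form a directed graph. Its vertices are the words $\omega_{-L}\dots\omega_L$ with $\omega\in Z$. Its edges are the words $\omega_{-L}\dots\omega_{r+L}$ of returns, each leading from the word of $\omega$ to that of $T\omega$. Closed paths of $k$ edges correspond bijectively to fixed points of $T^k$. We give each vertex the chart of one sequence in it. On an edge we write $(u,v)$ and $(u',v')$ for the initial and final coordinates.

There are finitely many vertices, and a long edge is determined by its endpoints and by $r$. One can insert or delete a block of length $Q$ in its periodic middle part. So all but finitely many edges fall into finitely many \emph{families} $(e_n)_{n\ge N}$, in which the endpoints, $p$ and $m$ are fixed and $r(e_n)=1+nQ+m$. For large $L$ the side of $p$ is also fixed, and all base points in a family are close to each other.

Write $\mathbb B(\delta)$ for the closed bidisc of radius $\delta$.

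\begin{lemma}[Uniform cross maps]\label{model}
There are $0<\delta_1<\delta<\delta_2$ such that the following holds for large $L$. For each edge $e$, the complex graph of $f^{r(e)}$ contains a surface
\[
u'=U_e(u,v'),\qquad v=V_e(u,v'),
\]
where $(U_e,V_e)$ is holomorphic near $\mathbb B(\delta_2)$ and maps it into $\mathbb B(\delta_1)$. For every return $\omega$ in $e$, the point $(\pi\omega,\pi T\omega)$ lies on this surface, with $(u,v')\in\mathbb B(\delta_1)$. In each family, $\Theta_\infty$ parametrises a surface of the same form.
\end{lemma}

\begin{proof}
Parametrise the graph by \eqref{theta} for long returns, and by its first component for the finitely many other return times. Restrict these maps to balls of a fixed small radius about their base points, and read them in the charts $\kappa_\omega\times\kappa_{T\omega}$. They form a relatively compact family whose limits are all immersions. By Lemma \ref{frames}, the tangent plane at the base point is $\{u'=\alpha u,\ v=\beta v'\}$ with $|\alpha|,|\beta|\le\theta_1$, and this passes to the limits.

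The inverse function theorem therefore applies uniformly. On a smaller ball of fixed radius, $(u,v')$ is a coordinate system covering a fixed bidisc, and
\[
(u',v)=(\alpha u,\beta v')+O(|u|^2+|v'|^2).
\]
Take $\delta_2$ small, $\delta_1=(1+\theta_1)\delta_2/2$, and any $\delta$ in between. The required inclusions then hold with a uniform margin. They survive uniformly small changes of the charts and base points. Within an edge or a family these changes tend to $0$ as $L\to\infty$.
\end{proof}

Finally, orient $\pi^*F$ continuously over $\Sigma$. For large $L$, the sign $\varepsilon_e$ of $Df^r|_F$ along a return depends only on its edge $e$. In a family, $\varepsilon_{e_n}$ is constant in the $F$-neutral case, and a constant times $\sgn(\lambda)^n$ in the $E$-neutral case.

\section{Proof of Theorem A}

\subsection{The symbolic determinant}

Set
\[
d_\Sigma(z,s)=\exp\Bigl(-\sum_{n\ge1}\frac{z^n}n\sum_{\sigma^n\omega=\omega,\ \pi\omega\notin\NN}\frac{e^{sg_n(\pi\omega)}}{|\det(Df^n(\pi\omega)-\Id)|}\Bigr).
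\]
We need a standard residue formula (cf.\ \cite{Rue,Ru1}). Let $\Phi$ be holomorphic near a closed polydisc in $\C^d$ and map it into its interior. Then $\Phi$ has a unique fixed point $\xi_*$ there. For $\varphi$ holomorphic near the polydisc, the integral over the distinguished boundary satisfies
\begin{equation}\label{res}
\frac1{(2\pi i)^d}\int\frac{\varphi(\xi)\,d\xi}{\prod_j(\xi_j-\Phi_j(\xi))}=\frac{\varphi(\xi_*)}{\det(\Id-D\Phi(\xi_*))}.
\end{equation}

Let $\mathbb T$ be a disjoint union of tori $|u|=|v|=\delta$, one for each vertex, with the complex measure $du\,dv/(2\pi i)^2$. Fredholm's determinant
\[
\Det(1-\KK)=\sum_{k\ge0}\frac{(-1)^k}{k!}\int_{\mathbb T^k}\det\bigl(\KK(\xi_i,\xi_j)\bigr)_{i,j\le k}
\]
is an entire function of the kernel $\KK\in C(\mathbb T\times\mathbb T)$, by Hadamard's inequality. For small $\KK$ it equals $\exp(-\sum_k\tr\KK^k/k)$, where $\tr\KK^k=\int\KK(\xi_1,\xi_2)\cdots\KK(\xi_k,\xi_1)$.

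To an edge $e$ we attach the following kernel, supported on the tori of its endpoints:
\[
\KK_e(u,v;u',v')=\frac{\varepsilon_e\,e^{sg_{r(e)}}\,\partial_{v'}V_e}{(v-V_e)(u'-U_e)}.
\]
Here $U_e,V_e$ are evaluated at $(u,v')$, and $g_{r(e)}$ is summed along the corresponding complex orbit segment. Since $\|\KK_e\|\le C^{r(e)}$, the series $\KK(z,s)=\sum_ez^{r(e)}\KK_e$ converges for small $z$.

\begin{lemma}[Trace formula]\label{trace}
For small $z$ we have $d_\Sigma(z,s)=\Det(1-\KK(z,s))$.
\end{lemma}

\begin{proof}
The trace of $\KK^k$ is a sum over closed paths $e_1\dots e_k$. Consider one of them, with total time $n$ and periodic sequence $\omega$. Its term is an integral \eqref{res} in $2k$ variables, whose denominators are the components of
\[
\Xi_j=\bigl(u_{j+1}-U_{e_j}(u_j,v_{j+1}),\ v_j-V_{e_j}(u_j,v_{j+1})\bigr),\qquad j\in\mathbb Z/k.
\]
By Lemma \ref{model}, their common zero is given by the orbit of $\pi\omega$. Write $\xi_j=(u_j,v_j)$, and let $M_j$ be the derivative of $f^{r(e_j)}$ in the charts. At the common zero,
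\[
d\Xi_j=\begin{pmatrix}1&-\partial_{v'}U_{e_j}\\0&-\partial_{v'}V_{e_j}\end{pmatrix}(d\xi_{j+1}-M_j\,d\xi_j).
\]
Moving the second rows cyclically into their places contributes $(-1)^{k-1}$. Hence
\[
\det(\Id-D\Phi)=-\det(\Id-M_k\cdots M_1)\prod_j\partial_{v'}V_{e_j}.
\]
At a saddle, $-\det(\Id-Df^n)$ has the sign of the unstable multiplier, which is $\prod\varepsilon_{e_j}$. So the term equals $z^ne^{sg_n(\pi\omega)}/|\det(Df^n(\pi\omega)-\Id)|$. In the logarithms of both determinants, the $\ell$-th repetition of a primitive orbit carries the coefficient $-1/\ell$. They therefore agree.
\end{proof}

\begin{lemma}[Continuation of the kernel]\label{kernel}
The series $\KK(z,s)$ is $S$-continuable.
\end{lemma}

\begin{proof}
It suffices to treat the tail of one family $(e_n)$. Write $\Theta_n=(u_n,v_n,u_n',v_n')$ in the charts of its endpoints, for $n\le\infty$. By Lemma \ref{model}, $(u_\infty,v'_\infty)$ is a coordinate system on an open set of the $(x,w)$-space, covering $\mathbb B(\delta_2)$. Let $\mathcal T$ be the torus $|u_\infty|=|v'_\infty|=\delta_2$.

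Let $n$ be large and $|u|=|v|=|u'|=|v'|=\delta$. On the bidisc just described, $|v_n|$ and $|u_n'|$ are less than $\delta$. Moreover $(u_n-u,v_n'-v')=\mathrm{id}-\Phi$, where $\Phi$ maps the bidisc into its interior. Since $du_n\wedge dv_n=\partial_{v'}V_{e_n}\,du_n\wedge dv_n'$, formula \eqref{res} gives
\[
\KK_{e_n}(u,v;u',v')=\frac1{(2\pi i)^2}\int_{\mathcal T}\frac{\varepsilon_{e_n}e^{sg_{r(e_n)}}\,du_n\wedge dv_n}{(u_n-u)(v_n'-v')(v-v_n)(u'-u_n')}.
\]

By \eqref{theta}, the denominator is a fixed holomorphic function of $(x,w,X_n-\chi(w),Y_n)$. It does not vanish on $\mathcal T$ when the last two arguments are small. Up to a fixed holomorphic factor of the same kind, $du_n\wedge dv_n$ equals
\[
dx\wedge dY_n=\partial_wY_n\,dx\wedge dw\qquad\text{or}\qquad dX_n\wedge dy=\det DG^n\cdot\partial_wY_n\,dx\wedge dw,
\]
in the $F$-neutral and $E$-neutral cases respectively. In view of \eqref{weight}, the integrand is
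\[
H\bigl(s,x,w,X_n-\chi(w),Y_n\bigr)\,q^{(n)}\,\partial_wY_n\,dx\wedge dw,
\]
with $H$ independent of $n$ and continuous in $(u,v,u',v')$. Apply Proposition \ref{local} with $z^Q$ in place of $z$, and integrate over $\mathcal T$. This shows that $\sum_nz^{1+nQ+m}\KK_{e_n}$ is $S(p)$-continuable.
\end{proof}

As $\Det$ is entire, Lemmas \ref{trace} and \ref{kernel} show that $d_\Sigma$ is $S$-continuable.

\subsection{Removing the coding}

A saddle orbit of period $\ell$, with multipliers $\lambda_E$ and $\lambda_F$, contributes to a weighted determinant the entire factor
\[
\prod_{j,k\ge0}\bigl(1-z^\ell e^{sg_\ell}\,|\lambda_F|^{-1}\lambda_F^{-j}\lambda_E^k\bigr).
\]
Sinks and sources contribute similar entire factors. By (F1), it remains to treat the contribution of one basic set $\Lambda$ to \eqref{det}. Let $d_\Lambda(z,s)$ be this contribution with the weights $e^{sg_n}$ inserted.

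Choose $g=0$ on $\NN\cup\mathcal P_1$ and $g=1$ on $\mathcal P_2$. For instance, take an interpolating polynomial in an analytic embedding of $M$. By (F2), there are meromorphic functions $m_1,m_2$ on $\C$ such that, for small $z$,
\[
d_\Lambda(z,s)=m_1(z)\,d_{\Sigma_1}(z,s)=m_2(ze^s)\,d_{\Sigma_2}(z,s).
\]
The second equality persists on $\mathcal X(S)\times\C$. So $d_\Lambda$ extends holomorphically to this manifold, except possibly where $z$ is a pole of $m_1$ and $ze^s$ is a pole of $m_2$. These points form a discrete subset of a complex surface, and Hartogs' theorem removes them. Setting $s=0$ proves Theorem A.\qed

\section{Explicit determinants}

\subsection{A family of toral diffeomorphisms}

Let $0<\mu<1$, $0<c<1-\mu$ and $\tau>0$. Put $\lambda=\mu^2$ and
\[
C(y)=(1-\mu-c)y+\frac{cy}{1-y^2},\qquad B(x,y)=\Bigl(y,\ \frac{\mu x+C(y)}{1-\tau^2\mu xC(y)}\Bigr),\qquad h=B^2.
\]
The rational function $C$ has degree $3$ and preserves the upper and lower half-planes $\mathbb H^\pm$. Apply the Cayley transform $t\mapsto(1+i\tau t)/(1-i\tau t)$ in both variables. The addition formula for the tangent gives
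\begin{equation}\label{blaschke}
B(\zeta,\eta)=(\eta,\ b_1(\zeta)b_3(\eta)),\qquad B^{-1}(\zeta,\eta)=\bigl(b_1^{-1}(\eta/b_3(\zeta)),\ \zeta\bigr),
\end{equation}
where $b_j$ is a Blaschke product of degree $j$.

So $B$ is a birational map of $(\mathbb P^1)^2$ which restricts to an analytic diffeomorphism of the real torus. In angular coordinates all entries of $Dh$ are positive. By the cone criterion, $h$ has a dominated splitting on the whole torus. Its action on homology is
\[
A=\begin{pmatrix}0&1\\1&3\end{pmatrix}^2=\begin{pmatrix}1&3\\3&10\end{pmatrix}.
\]

The origin $x=y=0$ is fixed by $B$, with multipliers $-\mu$ and $1$. Its formal centre curve is $y=\phi(x)$, and $B$ acts on it by $\phi$. As $B$ is odd, $\phi(y)=y+\alpha y^3+\beta y^5+\cdots$. The invariance equation $\phi-\mu\phi^{-1}-C=\mu\tau^2\,\phi\cdot\phi^{-1}\cdot C$, in which $\phi^{-1}$ is the inverse series, gives
\begin{equation}\label{ab}
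(1+\mu)\alpha=c+\mu(1-\mu)\tau^2,\qquad(1+\mu)\beta=3\mu\alpha^2+c(1+\mu\tau^2).
\end{equation}
In particular $\alpha>0$. So the origin is a fixed point of $h^n$ with multiplicity $3$ and topological index $-1$.

\begin{lemma}[Fixed points]\label{fixed}
For $n\ge1$, the graph of $h^n$ meets the diagonal in finitely many points. They are the origin, hyperbolic saddles on the real torus, and two nonreal attracting fixed points $\pm p_*$ of $h^{-1}$.
\end{lemma}

\begin{proof}
Call $(\mathbb H^\pm)^2$ the pure bidiscs and $\mathbb H^\pm\times\mathbb H^\mp$ the mixed ones. Their closures cover $(\mathbb P^1)^2$. By \eqref{blaschke}, $h$ is holomorphic near each closed pure bidisc and maps its nonreal points into its interior. The same holds for $h^{-1}$ and each closed mixed bidisc.

Let $x,y\in\mathbb H^+$ and $B(x,y)=(y,y')$. Put $m(t)=\im(-1/t)$, whose superlevel sets in $\mathbb H^+$ are convex. The point $\mu x+C(y)$ is a convex combination of $x$, $y$ and $y/(1-y^2)$, and $m(y/(1-y^2))=m(y)+\im y$. Also
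\[
-\frac1{y'}=-\frac1{\mu x+C(y)}+\frac{\tau^2}{1/C(y)+1/(\mu x)},
\]
and the last term lies in $\mathbb H^+$. Thus $m(y')>\min(m(x),m(y))$. This excludes periodic orbits in $(\mathbb H^+)^2$, and by symmetry in $(\mathbb H^-)^2$.

The equation $(\mu\tau^2t^2-1)\bigl(1-\mu-c+c/(1+t^2)\bigr)=1-\mu$ has a root $t>0$. It says that $B^{-1}$ exchanges $p_*=(it,-it)$ and $-p_*$. Identify the mixed bidisc containing $p_*$ with the unit bidisc, by M\"obius maps sending $p_*$ to $0$. For $\xi$ on the distinguished boundary, the components of $\zeta\mapsto h^{-1}(\zeta\xi)$ are Blaschke products of degrees $13$ and $4$ vanishing at $0$. The Schwarz lemma and the maximum principle give, in the maximum norm, $\|Dh^{-1}(0)\|<1$ and $\|h^{-1}(\xi)\|<\|\xi\|$ for $0<\|\xi\|<1$. So $\pm p_*$ are attracting, and they are the only nonreal points of the intersection. A complex curve has infinitely many nonreal points, so the intersection is finite.

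The intersection number of the graph with the diagonal is $2+\deg_x(h^n)_1+\deg_y(h^n)_2$. When the other variable is real, these components are Blaschke products, whose degrees are their winding numbers. The intersection number is therefore $2+\tr A^n$. So the real fixed points other than the origin have total multiplicity $\tr A^n-3$. By the Lefschetz formula on the torus, their total index is $(2-\tr A^n)+1=-(\tr A^n-3)$.

By domination, $\Id-Dh^n$ has rank at least one at each of them, so each index is $0$ or $\pm1$. Hence they are all simple, with index $-1$. Their multipliers are positive, so they are saddles.
\end{proof}

\subsection{Proof of Theorem B}

We use a form of the holomorphic Lefschetz formula. We include its proof because $h$ has points of indeterminacy.

\begin{lemma}[Sum of the residues]\label{lef}
Let $(x,y)\mapsto(x',y')$ be a birational map of $(\mathbb P^1)^2$. Assume that its graph meets the diagonal in finitely many points, at each of which the map or its inverse is holomorphic. Then the Grothendieck residues of $dx\wedge dy/((x-x')(y-y'))$ at these points, computed in local coordinates, add up to $1$.
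\end{lemma}

\begin{proof}
These residues are the holomorphic fixed point indices, and do not depend on the local coordinates. After generic M\"obius changes of $x$ and $y$, the lines at infinity contain no fixed point and no point of indeterminacy, and $(\infty,\infty)$ has a finite image. On a resolution of the graph, the poles of the form lie on the two divisors $\{x=x'\}\cup\{x=\infty\}$ and $\{y=y'\}\cup\{y=\infty\}$. By the global residue theorem \cite[Chapter 5]{GH}, its residues at their intersection points add up to $0$.

The point $(\infty,\infty)$ contributes $1$. On the line $y=\infty$ the finite residues of $dx/(x-x')$ add up to $1$, so the other points of that line contribute $-1$. The same holds for $x=\infty$. The remaining points contribute $1$.
\end{proof}

Let $\gamma_1,\gamma_2$ be the eigenvalues of $Dh^{-1}(\pm p_*)$, and let $\iota_n$ be the residue of $h^n$ at the origin, for $n\in\mathbb Z\setminus\{0\}$. Write $t_n(f)$ for the inner sum in \eqref{det}. The residue at a saddle of $h^n$ is $-1/|\det(Dh^n-\Id)|$. For $n\ge1$, the residue at $\pm p_*$ is $1/((1-\gamma_1^n)(1-\gamma_2^n))$ for $h^{-n}$, and $(\gamma_1\gamma_2)^n$ times this for $h^n$. Lemmas \ref{fixed} and \ref{lef} give
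\begin{equation}\label{tn}
t_n(h)=\iota_n-1+2\sum_{i,j\ge1}(\gamma_1^i\gamma_2^j)^n,\qquad
t_n(h^{-1})=\iota_{-n}-1+2\sum_{i,j\ge0}(\gamma_1^i\gamma_2^j)^n.
\end{equation}

To compute $\iota_n$, set
\begin{equation}\label{arho}
a=\frac{(1-\mu^2)\tau^2}{\alpha}-3,\qquad\rho=\frac34-\frac{\beta}{2\alpha^2}.
\end{equation}
The number $\rho$ is \'Ecalle's iterative residue of $\phi\circ\phi$. A Grothendieck residue depends only on a finite jet, so we may formally straighten the centre curve to $\{x=0\}$. Then $x-x'$ is $x$ times a unit, and
\[
\iota_n=\Res_{y=0}\frac{dy}{(1-\ell_n(y))(y-\phi^{2n}(y))},
\]
where $\phi^{2n}$ is the iterate and $\ell_n=\det Dh^n/(\phi^{2n})'$ along the curve. On the curve,
\[
\det DB=-\frac{\mu(1+\tau^2C^2)}{(1-\tau^2\mu xC)^2}=-\mu\bigl(1+(1-\mu^2)\tau^2y^2+O(y^4)\bigr).
\]
Also $\phi^j(y)=y+j\alpha y^3+\bigl(j\beta+\frac32j(j-1)\alpha^2\bigr)y^5+\cdots$ for $j\in\mathbb Z$. Therefore
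\[
\ell_n=\lambda^n\bigl(1+2n\alpha a\,y^2+O(y^4)\bigr),\qquad
\frac1{y-\phi^{2n}(y)}=-\frac1{2n\alpha y^3}+\Bigl(\frac32-\frac\rho n\Bigr)\frac1y+O(y).
\]
Expand $(1-\ell_n)^{-1}$ as $\sum_{k\ge0}\ell_n^k$ if $n>0$, and as $-\sum_{k\ge1}\ell_n^{-k}$ if $n<0$. For $n\ge1$ we obtain
\[
\iota_n=\sum_{k\ge0}\lambda^{nk}\Bigl(\frac32-ka-\frac\rho n\Bigr),\qquad
\iota_{-n}=\sum_{k\ge1}\lambda^{nk}\Bigl(-\frac32-ka-\frac\rho n\Bigr).
\]
Together with \eqref{tn}, this gives the formulas of Theorem B, with the entire functions
\[
\mathcal E_+(z)=\prod_{i,j\ge1}(1-\gamma_1^i\gamma_2^jz)^2,\qquad
\mathcal E_-(z)=\frac1{1-z}\prod_{i,j\ge0}(1-\gamma_1^i\gamma_2^jz)^2.
\]

As $z\uparrow1$, the function $d_h$ is asymptotic to a nonzero multiple of $(1-z)^{1/2}$. It is not entire, so $\NN\ne\emptyset$ by Theorem A. By Lemma \ref{fixed}, $\NN$ consists of the origin alone.

It remains to choose the parameters. Fix $a>-3$. For $\alpha\in[1/2,3/4]$ and small $\mu$, define $\tau$ by the first equation of \eqref{arho}, and then $c$ by the first equation of \eqref{ab}. As $\mu\to0$, both $c$ and $\beta$ tend to $\alpha$, uniformly on this interval. So $0<c<1-\mu$ for small $\mu$, and $\rho$ tends to $\frac34-\frac1{2\alpha}$. This limit is negative at $\alpha=1/2$ and positive at $\alpha=3/4$. By continuity, both $\rho=0$ and $\rho\ne0$ occur for every small $\mu$.\qed

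\begin{remark}[Other signs and periods]\label{signs}
Let $\rho\ne0$, and let $f$ be $B^{\pm1}$ or $-B^{\pm1}$. Then $d_f(z)d_f(-z)=d_{h^{\pm1}}(z^2)$.

For $f=B^{\pm1}$ the hyperbolic multiplier is negative and $S\cap(-S)=\emptyset$. By Theorem A, $d_f(-z)$ is regular at the points of $S$, so all of them are branch points of $d_f$.

For $f=-B^{\pm1}$ the neutral multiplier is $-1$. For odd $n$ all fixed points of $f^n$ are simple, and Lemma \ref{lef} writes $t_n(f)$ as a sum of geometric sequences, with no term in $1/n$. So the logarithmic derivative of $d_f(z)/d_f(-z)$ is meromorphic on $\C$. That of the product has a logarithmic singularity at each point of $S$. Again all points of $S$ are branch points of $d_f$.

Finally, permuting $P$ tori cyclically, with return map $f$, replaces $d_f(z)$ by $d_f(z^P)$. So \eqref{S} is optimal for every period.
\end{remark}

\end{document}
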